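# Sum rules and quadratic variation for stationary spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Szegő–Verblunsky sum rule for every stationary ergodic random measure on the real line. The role of the coefficients is played by the de Branges Hamiltonian, viewed as a path in the hyperbolic plane. The quadratic variation of this path is deterministic and equals the reversed relative entropy of the measure per unit length. A version localized in frequency applies to singular measures such as weighted point processes. The classical sum rule is the periodic case. For densities on a torus $\mathbb T^d$, with frequencies ordered by an irrational half-space, we obtain the Verblunsky series plus a continuous term. This term cannot be removed: for every $d\ge2$, some nonconstant density in the Szegő class has all its Verblunsky coefficients equal to zero.

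## 1. Introduction

Let $\mu=w\,\frac{d\theta}{2\pi}+\mu_s$ be a probability measure on the unit circle with Verblunsky coefficients $\alpha_0,\alpha_1,\dots$. The Szegő–Verblunsky theorem [Si] states that
$$-\int\log w\,\frac{d\theta}{2\pi}=\sum_{k\ge0}-\log(1-|\alpha_k|^2).\tag{1.1}$$
This is the model for all sum rules: an entropy equals a sum of nonnegative local terms in the coefficients. Gamboa, Nagel and Rouault [GNR] explain such identities by writing the large deviations of a random spectral measure in two encodings, and so obtain sum rules for other reference measures on the circle. These results concern measures that are encoded by a sequence.

Two natural classes of measures are not of this kind. The first consists of the microscopic limits of spectral measures of random unitary matrices. The second consists of densities on $\mathbb T^d$, the setting of multidimensional prediction theory. Both give stationary random measures on $\mathbb R$, the second by restriction to an irrational line. The left side of (1.1) then makes sense as an entropy per unit length. In this paper we find the right side.

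By a theorem of de Branges, a measure $w\,dx+\xi_s$ on $\mathbb R$ is the spectral measure of a canonical system. The Hamiltonian of this system defines a path $\gamma$ in the hyperbolic plane. Put $\rho=2\log\cosh(\operatorname{dist}/2)$. Our main result, Theorem 4.1, says that for a stationary ergodic measure of intensity one, almost surely,
$$-\mathbb E\log w(0)=\lim_{t\to\infty}\ \lim_{\varepsilon\to0}\frac1\varepsilon\int_0^t\rho(\gamma_{u-\varepsilon},\gamma_u)\,du .\tag{1.2}$$
The right side is read as $+\infty$ when $\gamma$ does not have finite quadratic variation in the sense of Section 2.3. No mixing, smoothness or higher moment is assumed. We also identify the inner limit for each $t$ as a minimal entropy.

For a periodic measure, $\gamma$ is a step function and (1.2) reduces to (1.1). For a weakly mixing measure, the quadratic variation is continuous. Thus the deterministic quadratic variation of the Brownian path in the $\mathrm{Sine}_\beta$ operator [VV1] is an instance of a general phenomenon. On $\mathbb T^d$ one would expect only jumps, one for each Verblunsky coefficient. Theorem 4.5 shows that this is false.

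We use the ergodic theorem in place of large deviations. It shows that the increments of $\gamma$ are orthogonal in a nonlinear sense. A Tauberian argument then turns this statement about expectations into one about paths.

Section 2 contains the notation and the results that we quote. Section 3 describes three examples. The sum rules are stated in Section 4, which ends with a comparison with earlier work. All proofs are in Section 5.

## 2. Notations, assumptions and tools

### 2.1 Stationary measures

Let $(\sigma_x)_{x\in\mathbb R}$ be an ergodic measure-preserving flow on a probability space. A *stationary measure* is a random Radon measure $\xi=w\,dx+\xi_s$ on $\mathbb R$ with $\xi\circ\sigma_x=\xi(\cdot+x)$ and $\mathbb E\,\xi([0,1])=1$. Its entropy is
$$\mathcal K(\xi)=-\mathbb E\int_0^1\log w\,dx\in[0,\infty].$$
For $t>0$ we set
$$\mathcal K_t(\xi)=\inf\big\{\mathcal K(\xi'):\ \text{a.s. the Fourier transform of }\xi'-\xi\text{ vanishes on }(-t,t)\big\},$$
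where $\xi'$ runs over the stationary measures for the same flow. Let $T_*=\sup\{t:\mathcal K_t(\xi)<\infty\}$, with $\sup\emptyset=0$.

We identify a random variable $f$ with the process $f(x)=f\circ\sigma_x$, and write $P_y[f]$ for its Poisson integral at $iy$. By Birkhoff's theorem, $P_y[f]\to\mathbb Ef$ a.s. as $y\to\infty$ whenever $\mathbb Ef$ is defined, even if it is infinite.

For any measure-preserving flow and $f\in L^1$, Cotlar's theorem on the ergodic Hilbert transform [Co] shows that
$$\mathcal Cf(z)=\lim_{R\to\infty}\frac1{2\pi i}\int_{-R}^R\frac{f(x)\,dx}{x-z},\qquad z\notin\mathbb R,$$
exists a.s. and is continuous in probability as a function of $f\in L^1$. The kernel $x/(x^2+y^2)$ is an average of the kernels $x^{-1}1_{|x|>r}$. Hence $\mathcal Cf(\pm iy)$ tends a.s. to $\pm\frac12$ times the ergodic average of $f$. Applying this to $\xi([0,1])$, we obtain a Herglotz function
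$$m(z)=\lim_{R\to\infty}\frac1\pi\int_{-R}^R\frac{d\xi(x)}{x-z}$$
such that
$$m\circ\sigma_x=m(\cdot+x),\qquad m(iy)\to i\quad\text{a.s.}\tag{2.1}$$
Conversely, by Birkhoff's theorem, every random Herglotz function satisfying (2.1) comes from a stationary measure. The Schur function of $\xi$ is $S=(m-i)/(m+i)$.

### 2.2 The second encoding

A *Hamiltonian* is a measurable family $H(\ell)=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}$, $\ell\ge0$, of real nonnegative matrices of trace one. Its transfer matrices solve
$$\partial_\ell W_\ell(z)\,J=zW_\ell(z)H(\ell),\qquad W_0=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We write $\star$ for the Möbius action. The Weyl function of $H$ is $m(z)=\lim_{\ell\to\infty}W_\ell(z)\star i$, for $z\in\mathbb C_+$. Put
$$\tau(\ell)=2\int_0^\ell\sqrt{\det H},\qquad T=\tau(\infty).$$
We use three known results.

* **(C1)** [dB, Re] The map $H\mapsto m$ is a bijection onto the Herglotz functions, including the real constants and $\infty$. Locally uniform convergence of $m$ is equivalent to weak-$*$ convergence of $H$, and implies convergence of each $W_\ell(z)$.
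* **(C2)** [dB, Re] We have $y^{-1}\log\|W_\ell(iy)\|\to\tau(\ell)/2$ as $y\to\infty$.
* **(C3)** [LW] If $m(iy)-m'(iy)=O(e^{-sy})$ for every $s<t$, then $H=H'$ on $\{\tau<t\}$.

The Hamiltonian of a stationary measure is that of the function $m$ in (2.1).

### 2.3 The path and its quadratic variation

We give $\mathbb C_+$ the hyperbolic metric $|dz|/\operatorname{Im}z$. For $p\in\mathbb C_+$ let
$$X(p)=\frac1{\operatorname{Im}p}\begin{pmatrix}|p|^2&\operatorname{Re}p\\ \operatorname{Re}p&1\end{pmatrix},\qquad C_p=\frac1{\sqrt{2i\operatorname{Im}p}}\begin{pmatrix}-\bar p&p\\-1&1\end{pmatrix}.$$
The matrix $C_p$ maps the unit disc $\mathbb D$ onto $\mathbb C_+$ and sends $0$ to $p$. We set
$$G(u)=-\log(1-|u|^2),\qquad\rho(p,p')=2\log\cosh\tfrac12\operatorname{dist}(p,p')=G(C_p^{-1}\star p').$$
Since $x^{-2}\log\cosh x$ decreases on $(0,\infty)$, the function $\sqrt\rho$ is a metric.

A time $t\in(0,T)$ is *regular* if $t=\tau(\ell)$ for a Lebesgue point $\ell$ of $H$ with $\det H(\ell)>0$. Since $\tau$ is Lipschitz, almost every time is regular. For regular $t$ we define $\gamma_t$ by
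$$H(\ell)=\sqrt{\det H(\ell)}\;X(\gamma_t).$$
We put $\gamma_t=i$ for $t\le0$.

We say that $\gamma$ has *finite quadratic variation up to $t$* if $\tau$ reaches $t$, $\det H>0$ a.e. until it does, and
$$\int_0^t\big(\cosh\operatorname{dist}(\gamma_{u-\varepsilon},\gamma_u)-1\big)\,du=O(\varepsilon).\tag{2.2}$$
In that case we set, in the manner of Russo and Vallois [RV],
$$[\gamma]_t=\limsup_{\varepsilon\to0}\frac1\varepsilon\int_0^t\rho(\gamma_{u-\varepsilon},\gamma_u)\,du .\tag{2.3}$$
Otherwise $[\gamma]_t=\infty$. Finally, $[\gamma]_\infty=\sup_t[\gamma]_t$.

## 3. Three examples

### 3.1 The unit circle

For $c\in\mathbb D$ let
$$\Theta(c)=\frac1{\sqrt{1-|c|^2}}\begin{pmatrix}1&c\\\bar c&1\end{pmatrix},\qquad\Delta(s)=\begin{pmatrix}e^{is/2}&0\\0&e^{-is/2}\end{pmatrix}.$$
For real $s$ we have $\Delta(s)\Theta(c)=\Theta(e^{is}c)\Delta(s)$.

If $\gamma$ stays at $p$ for a time $t$, the transfer matrix over that stretch is $C_p\Delta(tz)C_p^{-1}$. Hence the step path that starts at $i$ and jumps to $C_i\Theta(c_1)\cdots\Theta(c_j)\star0$ at time $\lambda_j$ has
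$$S(z)=\Delta(\lambda_1z)\Theta(c_1)\Delta((\lambda_2-\lambda_1)z)\Theta(c_2)\cdots\star0,\qquad[\gamma]_t=\sum_{\lambda_j<t}G(c_j).\tag{3.1}$$
For $\lambda_j=j$ this is the Schur algorithm in the variable $e^{iz}$. So if $\xi$ is the randomly translated periodic lift of a measure on the circle, $[\gamma]_\infty$ is the right side of (1.1). This correspondence is well known [VV1, MPZ].

### 3.2 The $\mathrm{Sine}_\beta$ process

Let $\gamma_t$ be a hyperbolic Brownian motion started at $i$ and read at time $-\frac4\beta\log(1-t)$, for $t<1$. Valkó and Virág [VV1, VV2] showed that the spectral measure is carried by the $\mathrm{Sine}_\beta$ process, with independent Gamma weights. Here $[\gamma]_t=-\frac2\beta\log(1-t)$ for $t<1$, while $\mathcal K(\xi)=\infty$. This example is the reason for introducing $\mathcal K_t$.

### 3.3 Densities on a torus

Let $\omega\in\mathbb R^d$ have rationally independent coordinates. Let $w$ be a probability density on $\mathbb T^d$, with respect to the normalized Haar measure $d\theta$, such that $\log w$ is integrable. Then $w(\theta+x\omega)\,dx$ is a stationary measure for the flow $\theta\mapsto\theta+x\omega$.

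We order the characters $\chi_k=e^{ik\cdot\theta}$ by their frequencies $k\cdot\omega$. Let $e(t)$ be the squared distance in $L^2(w)$ from $1$ to the span of the characters with frequency in $(0,t]$.

For $\lambda=k\cdot\omega>0$, project $1$ and $\chi_k$ onto the orthogonal complement of the characters with frequency in $(0,\lambda)$. The *Verblunsky coefficient* $\alpha_k$ is the correlation coefficient of the two projections. For $d=1$ this is the usual definition, up to conjugation and a shift of the index. By Pythagoras' theorem,
$$e(\lambda)=e(\lambda-)\,(1-|\alpha_k|^2).\tag{3.2}$$

## 4. Sum rules

### 4.1 The general case

**Theorem 4.1.** *Let $\xi$ be a stationary measure. Almost surely,*
$$\mathcal K(\xi)=[\gamma]_\infty,\qquad\text{and}\qquad\mathcal K_t(\xi)=[\gamma]_t\quad\text{for all }t\ne T_* ,$$
*where the value $+\infty$ is allowed. For $t<T_*$ the upper limit in (2.3) is a limit. Moreover, for almost all $s<t<T_*$,*
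$$\mathbb E\,\rho(\gamma_s,\gamma_t)=\mathcal K_t(\xi)-\mathcal K_s(\xi).$$

As usual, the sum rule has a gem attached to it.

**Corollary 4.2.** *The variable $\log w(0)$ is integrable if and only if $[\gamma]_\infty<\infty$ with positive probability. In that case $T=\infty$ and $\det H>0$ a.e., almost surely.*

The next result locates the discrete part of the sum rule.

**Theorem 4.3.** *If $t\mapsto\mathcal K_t(\xi)$ jumps at $\lambda\in(0,T_*)$, then $\lambda$ is an eigenvalue of the flow. If the flow is weakly mixing, then $\rho$ may be replaced by $\frac14\operatorname{dist}^2$ in (2.3). If in addition $0<\mathcal K(\xi)<\infty$, then $\gamma$ is a.s. not of locally bounded variation, however smooth $\xi$ may be.*

### 4.2 The case of a torus

Let $[\gamma]^c$ denote the continuous part of the nondecreasing function $t\mapsto[\gamma]_t$.

**Theorem 4.4.** *In the setting of Section 3.3, we have $-\log e(t)=[\gamma]_{t+}$ for all $t>0$, and*
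$$-\int_{\mathbb T^d}\log w\,d\theta=\sum_{k\cdot\omega>0}-\log(1-|\alpha_k|^2)+[\gamma]^c_\infty .\tag{4.1}$$

For $d=1$ the last term vanishes. For $d\ge2$ it can carry the whole entropy.

**Theorem 4.5.** *Let $d\ge2$, and let $\omega$ have rationally independent coordinates. There is a nonconstant probability density $w$ on $\mathbb T^d$, with $\log w$ integrable, such that $\alpha_k=0$ whenever $k\cdot\omega>0$.*

Thus, for these orders, the literal analogue of (1.1) is false, and the Verblunsky coefficients do not determine the measure.

### 4.3 Connections with earlier work

The linearization of (1.2) at $w=1$ is Wiener's formula for the mean square of a function in terms of its integrated Fourier transform [Wi].

Bessonov and Denisov [BD] characterized the Hamiltonians whose spectral measure has a finite logarithmic Poisson integral, with two-sided bounds. Our Lemma 5.1 is a form of their entropy identities. Lemma 5.2 is a variant of their bounds in which both constants tend to one at small entropy, and this is what yields an equality. Damanik, Eichinger and Yuditskii [DEY] have an exact sum rule for the Poisson-weighted entropy, in a gauge obtained by solving the system at $z=i$. Neither paper concerns stationary measures.

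On tori, Helson and Lowdenslager [HL] proved that $e(\infty)=\exp\int\log w$. Marzetta [Ma] studied reflection coefficients for the lexicographic order, and [GK] treats the unit sphere of $\mathbb C^d$. The proof of Theorem 4.5 uses the logarithmic phase behind the counterexamples of Muscalu, Tao and Thiele [MTT] and of Denisov [De] in nonlinear Fourier analysis.

## 5. Proofs

### 5.1 Deterministic identities

Fix a Hamiltonian. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form on real symmetric $2\times2$ matrices with $\langle A,A\rangle=\det A$. Then $\langle X(p),X(p')\rangle=\cosh\operatorname{dist}(p,p')$.

The Weyl function of $H(\ell+\cdot)$ is $m_\ell=W_\ell^{-1}\star m$. We consider only those $\ell$ for which it is not a real constant or $\infty$. This includes all $\ell$ with $\tau(\ell)<T$. For $y>0$ put
$$M=X(m_\ell(iy)),\qquad(\phi_1,\phi_2)^\top=W_\ell(iy)^{-1}(m(iy),1)^\top .$$
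The Riccati equation $\partial_\ell m_\ell=-z(h_2m_\ell^2-2h_3m_\ell+h_1)$ and the equation for $W_\ell$ give
$$\partial_\ell M=2y\big(\langle H,M\rangle M-H\big),\qquad\partial_\ell\log\operatorname{Im}(\phi_1\bar\phi_2)=-2y\langle H,M\rangle.\tag{5.1}$$
Define the nonnegative measure
$$d\mathcal E_y=2y\big(\langle H,M\rangle-\sqrt{\det H}\big)\,d\ell .$$
Where $\det H>0$ it equals $y\big(\cosh\operatorname{dist}(\gamma_t,m_\ell(iy))-1\big)\,dt$.

A *segment* consists of an interval $[\ell_1,\ell_2]$ and two end values $p_1,p_2\in\mathbb C_+$. With $f^\#(z)=\overline{f(\bar z)}$, write
$$U=C_{p_1}^{-1}W_{\ell_1}^{-1}W_{\ell_2}C_{p_2}=\begin{pmatrix}a^\#&b\\b^\#&a\end{pmatrix},\qquad r=\frac ba,\qquad\tilde r=\frac{b^\#}a,\qquad S_j=C_{p_j}^{-1}\star m_{\ell_j}.$$
For $z\in\mathbb C_+$, the matrix $U(z)$ maps $\mathbb D$ into itself, so $|r|,|\tilde r|\le1$. We have $S_1=U\star S_2$ and
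$$U\star u-r=\frac u{a^2(1+\tilde ru)}.\tag{5.2}$$

**Lemma 5.1.** *Let $t=\tau(\ell_2)-\tau(\ell_1)$. The function $e^{itz}a^2$ is outer and has modulus at least one in $\mathbb C_+$, and*
$$L(y):=\log|a(iy)|^2-ty=P_y\big[\rho(W_{\ell_1}\star p_1,W_{\ell_2}\star p_2)\big].$$
*With all functions outside the brackets evaluated at $iy$,*
$$\mathcal E_y[\ell_1,\ell_2]+G(S_1)=L(y)+2\log|1+\tilde rS_2|+G(S_2),\tag{5.3}$$
$$P_y[G(S_1)]=L(y)+2\log|1+\tilde rS_2|+P_y[G(S_2)].\tag{5.4}$$
*In particular, $\mathcal E_y[\ell_1,\ell_2]\le P_y[G(S_1)]$.*

**Proof.** The derivative of $u\mapsto U\star u$ at $0$ is $a^{-2}$, so $|a|\ge1$ by the Schwarz lemma. The bounded function $a^{-2}$ has no zeros and is analytic across $\mathbb R$, so its inner factor is an exponential. Since $\|U\|\asymp|a|$ in $\mathbb C_+$, (C2) shows that this factor is $e^{itz}$. On $\mathbb R$ we have $\log|a|^2=G(r)=\rho(W_{\ell_1}\star p_1,W_{\ell_2}\star p_2)$, which gives the formula for $L$.

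If $\phi=C_p(u_1,u_2)^\top$, then $2\operatorname{Im}(\phi_1\bar\phi_2)=|u_2|^2-|u_1|^2$. Integrating the second equation of (5.1) therefore gives (5.3). On $\mathbb R$,
$$1-|S_1|^2=\frac{1-|S_2|^2}{|a|^2\,|1+\tilde rS_2|^2},$$
and $1+\tilde rS_2$ is outer. This gives (5.4). The last claim follows because $G(S_2(iy))\le P_y[G(S_2)]$ by convexity. $\square$

### 5.2 Entropy and increments

To *freeze* a segment, replace $H$ by the constant Hamiltonian proportional to $X(p_1)$ on $(-\infty,\ell_1)$, and by the one proportional to $X(p_2)$ on $(\ell_2,\infty)$. If $\det H>0$ a.e. on the segment, we get a path $\gamma$ on $\mathbb R$ that is constant near $\pm\infty$. For this frozen path put
$$d_\varepsilon(u)=\operatorname{dist}(\gamma_u,\gamma_{u+\varepsilon}),\qquad R(\varepsilon)=\int_{\mathbb R}\rho(\gamma_u,\gamma_{u+\varepsilon})\,du,\qquad D(\varepsilon)=\frac12\int_{\mathbb R}(\cosh d_\varepsilon-1)\,du .$$
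Then $0\le D-R\le C\int d_\varepsilon^4e^{2d_\varepsilon}$, and $\sqrt R$ satisfies the triangle inequality. Here and below, $C$ denotes absolute constants.

**Lemma 5.2.** *If $\liminf_{y\to\infty}L(y)<\infty$, then $\det H>0$ a.e. on the segment. If $\det H>0$ a.e. on the segment, then for every $y>0$, with $L=L(y)$,*
$$\frac{1+e^{-L}}2\,L\le y^2\int_0^\infty e^{-y\varepsilon}D(\varepsilon)\,d\varepsilon\le Le^{L}.\tag{5.5}$$

**Proof.** We work with the frozen Hamiltonian. Then $S_2=0$, and $\mathcal E_y$ vanishes to the right of the segment. At time $s$ before the segment, the Weyl function is $C_{p_1}\star(e^{-ys}S_1)$, so the left half-line has mass $G(S_1)$. By (5.3), $\mathcal E_y(\mathbb R)=L(y)$.

Suppose that $\det H(\ell)=0$. After conjugation by a rotation, $H(\ell)=\operatorname{diag}(1,0)$, and the density of $\mathcal E_y$ at $\ell$ is $y/\operatorname{Im}m_\ell(iy)$. It tends to $1/\beta(\ell)$, where $\beta(\ell)z$ is the linear term of $m_\ell$. By uniqueness in (C1), $H=H(\ell)$ a.e. on $[\ell,\ell+\beta(\ell)]$. So either $\beta=0$ a.e. on $\{\det H=0\}$, or this set contains an interval $(\ell',\ell'')$ on which $\beta(\ell)\le\ell''-\ell$. If the set has positive measure, then $\int d\ell/\beta=\infty$ in both cases, and $L(y)\to\infty$ by Fatou's lemma.

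Now assume $\det H>0$ a.e., and use the time $t=\tau(\ell)$. Put
$$X_t=X(\gamma_t),\qquad c_t=\langle X_t,M_t\rangle,\qquad K(t,u)=\exp\Big(-y\int_t^uc\Big).$$
Since $y\int(c-1)=L$, we have
$$e^{-L}e^{-y(u-t)}\le K(t,u)\le e^{-y(u-t)}.\tag{5.6}$$
By (5.1), $M'=y(cM-X)$, and so $M_t=y\int_t^\infty K(t,u)X_u\,du$. Pair this with $X_t$ and use $y\int_t^\infty K(t,u)c_u\,du=1$. We get
$$c_t-1+y\int_t^\infty K(t,u)(c_u-1)\,du=y\int_t^\infty K(t,u)\big(\langle X_t,X_u\rangle-1\big)\,du .$$
Multiply by $y$ and integrate in $t$. By (5.6), the left side lies between $(1+e^{-L})L$ and $2L$. The right side lies between $2e^{-L}$ and $2$ times the middle term of (5.5). $\square$

The next lemma is an inequality of John–Nirenberg type.

**Lemma 5.3.** *There is $\eta_0>0$ such that, if $\eta\le\eta_0$ and $R(v)\le\eta v$ for all $v\le\varepsilon$, then $\int d_\varepsilon^4e^{2d_\varepsilon}\le C\eta^2\varepsilon$.*

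**Proof.** For $j\ge0$, divide $\mathbb R$ dyadically into intervals $I$ of length $l=2^{-j}\varepsilon$. Choose $p_I$ with $\int_I\rho(\gamma_u,p_I)\,du\le l^{-1}\iint_{I^2}\rho(\gamma_u,\gamma_v)\,du\,dv$. Then
$$\sum_I\int_I\rho(\gamma_u,p_I)\,du\le\frac2l\int_0^lR\le\eta l.$$
By Minkowski's inequality, $\rho(p_I,p_{I'})\le9\eta$ if $I'$ is a half of $I$, or if $j=0$ and $I'=I+\varepsilon$. Hence $\operatorname{dist}(p_I,p_{I'})\le C\sqrt\eta$ in both cases. Also, $\rho(\gamma_u,p_I)\le\eta$ for the interval $I\ni u$ of level $j$, except on a set of measure at most $l$. Therefore
$$\big|\{d_\varepsilon>(2j+3)C\sqrt\eta\}\big|\le2^{1-j}\varepsilon\qquad(j\ge0).$$
The set where $d_\varepsilon\le3C\sqrt\eta$ contributes $O(\eta R(\varepsilon))$ to the integral. For small $\eta$, summing the tail bound over $j$ shows that the rest contributes $O(\eta^2\varepsilon)$. $\square$

**Proposition 5.4.** *For every $\delta>0$ there is $\eta>0$ with the following property. If $L(y)\to\kappa<\eta$ as $y\to\infty$, then*
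$$\limsup_{\varepsilon\to0}\Big|\frac{R(\varepsilon)}\varepsilon-\kappa\Big|\le\delta\kappa,\qquad\limsup_{\varepsilon\to0}\frac1\varepsilon\int d_\varepsilon^4e^{2d_\varepsilon}\le C\kappa^2 .$$

**Proof.** Take $\eta$ small and fix $\kappa'\in(\kappa,\eta)$. By (5.5) with $y=1/\varepsilon$, we have $\int_0^\varepsilon R\le C\kappa'\varepsilon^2$ for small $\varepsilon$. Averaging $R(\varepsilon)\le2R(v)+2R(\varepsilon-v)$ over $v$ gives $R(\varepsilon)\le C\kappa'\varepsilon$. Lemma 5.3 then gives the second claim, and with (5.5) it gives
$$\limsup_{y\to\infty}\Big|y^2\int_0^\infty e^{-yv}R(v)\,dv-\kappa\Big|\le C\kappa'^2 .$$
Values of $v$ bounded away from $0$ do not contribute in the limit, because the integral in (5.5) is finite for $y=1$.

We conclude by Karamata's method. Fix $h\in(0,1)$. Choose a finite linear combination of the functions $e^{-ju}$, $j\ge1$, within $h$ of $h^{-1}1_{[1,1+h]}$ in $L^1(u\,du)$. Applying the last display with $y=j/\varepsilon$, we find
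$$\limsup_{\varepsilon\to0}\Big|\frac1{h\varepsilon}\int_1^{1+h}R(\varepsilon u)\,du-\kappa\Big|\le C\kappa'h+C_h\kappa'^2 .$$
By the triangle inequality for $\sqrt R$, we have $|R(\varepsilon u)-R(\varepsilon)|\le C\kappa'\varepsilon\sqrt h$ on this range. Letting $\kappa'\downarrow\kappa$, the first upper limit is at most $C\kappa\sqrt h+C_h\kappa^2$. It remains to choose $h$, and then $\eta$. $\square$

### 5.3 Proof of Theorem 4.1

**Step 1: orthogonality of the increments.** For real $x$, the matrices $W_\ell(z+x)W_\ell(x)^{-1}$ solve the system with Hamiltonian $W_\ell(x)H(\ell)W_\ell(x)^\top$. This has the same determinant as $H$, and its Weyl function is $m(\cdot+x)$. By (2.1) and (C1), it is a reparametrization of $H\circ\sigma_x$. Hence $T$ is invariant, so it is deterministic, and at a regular time $t=\tau(\ell)$,
$$\gamma_t\circ\sigma_x=W_\ell(x)\star\gamma_t.\tag{5.7}$$
By Fubini's theorem there is a deterministic set $\mathcal R$, of full measure in $(0,T)$, each point of which is a.s. regular.

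At a regular time we also have
$$m_\ell(iy)\to\gamma_t\qquad(y\to\infty).\tag{5.8}$$
Indeed, at a Lebesgue point, for each $N$,
$$W_\ell(iy)^{-1}W_{\ell+N/y}(iy)\to C_{\gamma_t}\,\Delta\big(2iN\sqrt{\det H(\ell)}\big)\,C_{\gamma_t}^{-1}.$$
For large $N$ the limit maps the closed half-plane into a small neighbourhood of $\gamma_t$. By (2.1), the relation (5.8) also holds for $\ell=t=0$.

Let $s<t$ belong to $\mathcal R\cup\{0\}$, and consider the segment between these times with end values $\gamma_s,\gamma_t$. Write $\mathcal E_y(s,t)$ for its mass under $\mathcal E_y$. By Lemma 5.1, (5.7), (5.8) and Birkhoff's theorem, a.s.
$$\lim_{y\to\infty}\mathcal E_y(s,t)=\lim_{y\to\infty}L(y)=\mathbb E\rho(\gamma_s,\gamma_t)=:q(s,t)\in[0,\infty].\tag{5.9}$$
Since $\mathcal E_y$ is a measure, $q(s,u)=q(s,t)+q(t,u)$ for $s<t<u$.

Put $Q(t)=\sup\{q(0,s):s\in\mathcal R,\ s<t\}$ for $0<t\le T$. Put $Q(0)=0$, and $Q(t)=\infty$ for $t>T$. Let $T_0=\sup\{t:Q(t)<\infty\}$.

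**Step 2: $\mathcal K(\xi)=Q(\infty)$.** On $\mathbb R$ we have $w=(1-|S|^2)/|1-S|^2$. The function $1-S$ is outer and $S(iy)\to0$. Taking Poisson integrals, we obtain
$$\mathcal K(\xi)=\mathbb E\,G(S(0)).\tag{5.10}$$

Suppose that this is finite. Then no $m_\ell$ is a real constant or $\infty$, and $\mathcal E_1[0,\infty)<\infty$ by Lemma 5.1. If $T$ were finite, $\int\langle H,M\rangle\,d\ell$ would be finite too. The equation $\partial_\ell\operatorname{tr}M=2(\langle H,M\rangle\operatorname{tr}M-1)$ would then make $\operatorname{tr}M$ negative, which is impossible. So $T=\infty$. Letting $y\to\infty$ in (5.4) gives $q(0,t)\le\mathcal K(\xi)$.

Conversely, suppose that $Q(\infty)<\infty$, so that $T=\infty$. Let $r_t$ be the function $r$ of the segment from $0$ to $t\in\mathcal R$. By convexity, $\mathbb E\,G(r_t(iy))\le q(0,t)$. As $t\to\infty$ the Weyl discs shrink to a point, so $r_t\to S$. Apply Fatou's lemma as $t\to\infty$ and then as $y\to0$. This gives $\mathcal K(\xi)\le Q(\infty)$.

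**Step 3: one-sided limits.** By (5.9) and Lemma 5.2, $\det H>0$ a.e. on $\{\tau<T_0\}$. So $\tau$ has a continuous inverse $\ell(t)$ there.

Let $\lambda<T_0$. By additivity, $\gamma_s$ is Cauchy for the metric $(\mathbb E\rho)^{1/2}$ as $s\in\mathcal R$ tends to $\lambda$ from either side. Call the limits $\gamma_{\lambda\pm}$, with $\gamma_{0-}=i$. They satisfy (5.7), and for $\lambda<\lambda'<T_0$,
$$\mathbb E\rho(\gamma_{\lambda+},\gamma_{\lambda'-})=Q(\lambda')-Q(\lambda+),\qquad\rho(\gamma_{\lambda-},\gamma_{\lambda+})=Q(\lambda+)-Q(\lambda)\ \text{ a.s.}\tag{5.11}$$
No expectation is needed in the second identity, because its left side is invariant by (5.7).

Apply (5.3) to the segment with end values $\gamma_{\lambda+}$ and $\gamma_t$, where $t\in\mathcal R$. It gives $\limsup_yG(S_1(iy))\le q(0,t)-Q(\lambda+)$. Letting $t\downarrow\lambda$, we get
$$m_{\ell(\lambda)}(iy)\to\gamma_{\lambda+}\quad\text{a.s.}\tag{5.12}$$
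In particular, $\gamma_{0+}=i$ and $Q(0+)=0$.

**Step 4: $[\gamma]_t=Q(t)$ for $t\ne T_0$.** Let $t<T_0$ and $\delta>0$, and let $\eta$ be given by Proposition 5.4. Choose $0=\lambda_0<\dots<\lambda_n=t$ such that
$$\kappa_j:=Q(\lambda_j)-Q(\lambda_{j-1}+)<\eta .$$
The segment with end values $\gamma_{\lambda_{j-1}+}$ and $\gamma_{\lambda_j-}$ has $L(y)\to\kappa_j$ a.s., so Proposition 5.4 applies to it.

The proposition also applies to arbitrarily short segments starting at $\lambda=\lambda_j$, whose constants $\kappa$ tend to $0$. The frozen path of such a segment equals $\gamma_{\lambda+}$ before $\lambda$. Hence
$$\int_\lambda^{\lambda+\varepsilon}\operatorname{dist}(\gamma_{\lambda+},\gamma_u)^2\,du=o(\varepsilon),\qquad\int_\lambda^{\lambda+\varepsilon}e^{2\operatorname{dist}(\gamma_{\lambda+},\gamma_u)}\,du=O(\varepsilon).\tag{5.13}$$
The same estimates hold to the left of $\lambda$, with $\gamma_{\lambda-}$.

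We split the integral in (2.3) according to the position of the pair $(u-\varepsilon,u)$.

* The pairs inside $(\lambda_{j-1},\lambda_j)$ contribute $R_j(\varepsilon)+o(\varepsilon)$, where $R_j$ belongs to the $j$-th frozen path.
* The pairs that straddle $\lambda_j$, for $j<n$, contribute $\varepsilon\rho(\gamma_{\lambda_j-},\gamma_{\lambda_j+})+o(\varepsilon)$, by (5.13) and Minkowski's inequality.

By (5.11), all limit points in (2.3) are within $\delta Q(t)$ of $Q(t)$. Condition (2.2) follows from Proposition 5.4 for the first kind of pairs, and from (5.13) and the Cauchy–Schwarz inequality for the second. So the limit exists and equals $Q(t)$ a.s. This holds simultaneously on a countable dense set containing the jumps of $Q$, and then for all $t<T_0$ by monotonicity.

Now let $t>T_0$, and suppose that $\gamma$ has finite quadratic variation up to $t$. Then $t\le T$. Take $t'\in(T_0,t)$ in a fixed countable dense subset of $\mathcal R$, and freeze the segment from $0$ to $t'$. We have $D(\varepsilon)=O(\varepsilon)$, by (2.2) and, at the right end, because $t'$ is regular. By (5.5), $L(y)$ stays bounded as $y\to\infty$. Since $q(0,t')=\infty$, this has probability zero by (5.9).

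**Step 5: $\mathcal K_t(\xi)=Q(t)$ for $t\neq T_0$.** Let $0<\lambda<T_0$. Consider the two segments $[0,\ell(\lambda)]$ with end values $i$ and $\gamma_{\lambda\pm}$. Denote their functions $r$ by $r^\pm$, and put
$$m^\pm=C_i\star r^\pm=W_{\ell(\lambda)}\star\gamma_{\lambda\pm}.$$
By (5.2),
$$m-m^\pm=\frac{2iS_2}{a^2(1+\tilde rS_2)(1-S)(1-r^\pm)}.\tag{5.14}$$
By (5.2) and (5.12), $r^\pm(iy)\to0$. Together with (5.7), this shows that $m^\pm$ satisfies (2.1). It therefore defines a stationary measure $\xi^\pm=|a-b|^{-2}dx$, and $\mathcal K(\xi^-)=\mathbb E\rho(i,\gamma_{\lambda-})=Q(\lambda)$ by (5.10).

The last three factors in the denominator of (5.14) have positive real part. Hence $e^{-i\lambda z}(m-m^\pm)$ is bounded by a constant times a power of $(1+|z|^2)/\operatorname{Im}z$. By the Paley–Wiener–Schwartz theorem, the boundary distribution of $m-m^\pm$ has spectrum in $[\lambda,\infty)$. Taking imaginary parts,
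$$\xi-\xi^\pm\ \text{ has no spectrum in }(-\lambda,\lambda).\tag{5.15}$$
Thus $\mathcal K_\lambda(\xi)\le Q(\lambda)$.

Conversely, suppose that $\xi'-\xi$ has no spectrum in $(-t,t)$ and that $\mathcal K(\xi')<\infty$. Then $m-m'$ has spectrum in $\{0\}\cup[t,\infty)$. Its polynomial part vanishes by (2.1), so $m(iy)-m'(iy)=O(e^{-sy})$ for all $s<t$. By (C3) the two Hamiltonians agree up to time $t$. Step 2, applied to $\xi'$, gives $Q(t)\le\mathcal K(\xi')$.

It follows that $T_0=T_*$. The last assertion of the theorem holds at all points of $\mathcal R$ where $Q$ is continuous. $\square$

### 5.4 Proof of Theorem 4.3

Suppose that $Q$ jumps at $\lambda$, and let $u=C_{\gamma_{\lambda-}}^{-1}\star\gamma_{\lambda+}$. By (5.11), $|u|$ is a constant in $(0,1)$. By (5.2), for the segment ending at $\gamma_{\lambda-}$,
$$F(z):=e^{-i\lambda z}(r^+-r^-)(z)=\frac u{e^{i\lambda z}a^2(1+\tilde ru)} .$$
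So $F$ is bounded, and $\liminf_y|F(iy)|\ge\frac12|u|e^{-Q(\lambda)}>0$. On the other hand, $F(iy)=P_y[e^{-i\lambda x}g\circ\sigma_x]$ with $g=(r^+-r^-)(0)$. By the mean ergodic theorem, this tends in $L^2$ to the projection of $g$ onto the eigenspace of $\lambda$. That eigenspace is therefore nonzero.

If the flow is weakly mixing, $Q$ is thus continuous on $[0,T_*)$. Replace $\rho$ by $\frac14\operatorname{dist}^2$ in Step 4. The straddling pairs contribute $o(\varepsilon)$ by (5.13). The other pairs change the limit points by at most $C\sum\kappa_j^2\le C\eta Q(t)$, and $\eta$ is arbitrarily small. Finally, the quadratic variation of a path of bounded variation is a pure jump function, which a continuous nonconstant $Q$ is not. $\square$

### 5.5 Proof of Theorem 4.4

Here $T_*=\infty$. By (3.2) and Theorem 4.1, it suffices to prove that $e(t)=e^{-Q(t+)}$. Indeed, $e(\lambda)=e(\lambda-)$ when $\lambda$ is not a frequency, so the jumps of $Q$ are then exactly the terms of the series in (4.1).

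Fix $\lambda>0$ and use the segment of Step 5 ending at $\gamma_{\lambda+}$. The entire function $\Phi=e^{i\lambda z/2}(a-b)$ is outer in $\mathbb C_+$, and
$$\xi^+=|\Phi|^{-2}dx,\qquad|\Phi(iy)|^2\to e^{Q(\lambda+)}.$$
Put $B=(a-b)^\#/(a-b)$. Since $U\star u\ne1$ for $u\in\mathbb D$, we have $|B|\le1$ in $\mathbb C_+$. On $\mathbb R$ we have $|\Phi|^2w=(1-|S_2|^2)/|1-BS_2|^2$. Hence, by (5.12),
$$P_y[|\Phi|^2w]\le\operatorname{Re}\frac{1+BS_2}{1-BS_2}(iy)\to1.\tag{5.16}$$

*Lower bound.* Let $p$ be a trigonometric polynomial with constant term $1$ and other frequencies in $(0,t]$, where $t<\lambda$. Test (5.15) against $|p|^2$ times a nonnegative Schwartz function with small spectrum, and take expectations. This gives
$$\int|p|^2w\,d\theta=\lim_{y\to\infty}P_y\big[|p/\Phi|^2\big]\ge\lim_{y\to\infty}|p/\Phi|^2(iy)=e^{-Q(\lambda+)}.$$
Letting $\lambda\downarrow t$, we get $e(t)\ge e^{-Q(t+)}>0$.

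*Upper bound.* Let $\Psi$ be the component of $1$ orthogonal, in $L^2(w)$, to the frequencies in $(0,\lambda]$. Put $g=\Psi w/e(\lambda)$. Then $g$ has mean $1$, has no frequency in $(0,\lambda]$, and satisfies $\int|g|^2/w=1/e(\lambda)$. In $\mathbb C_+$,
$$\mathcal Cg-\tfrac12=e^{i\lambda z}\,\mathcal C(e^{-i\lambda x}g).$$
This is clear for the Fejér means of $g$. It passes to the limit by Section 2.1, applied to the flow with frequencies $(\omega,\lambda)$ on $\mathbb T^{d+1}$. The ergodic average of $e^{-i\lambda x}g$ is $0$.

Let $f=(\mathcal Cg-\frac12)\Phi^\#$ on $\mathbb C\setminus\mathbb R$. In $\mathbb C_+$ it equals $\mathcal C(e^{-i\lambda x}g)\,B\Phi$. Therefore
$$f(iy)\to0,\qquad|f(-iy)|^2\to e^{Q(\lambda+)}.$$
The jump of $f$ across $\mathbb R$ is $g\Phi^\#$, which is Poisson integrable by (5.16) and the Cauchy–Schwarz inequality. Hence
$$f(z)-\frac1{2\pi i}\int g\Phi^\#(x)\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\,dx$$
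is entire, of bounded type in both half-planes, and $o(|y|)$ on the imaginary axis. By Krein's theorem [dB], the exponential type of such a function is the larger of its two mean types, so here it is zero. By the Phragmén–Lindelöf principle the function is constant. Consequently $f(iy)-f(-iy)=P_y[g\Phi^\#]$, and
$$|f(iy)-f(-iy)|^2\le P_y\big[|g|^2/w\big]\,P_y\big[|\Phi|^2w\big].$$
Letting $y\to\infty$ gives $e^{Q(\lambda+)}\le1/e(\lambda)$. $\square$

### 5.6 Proof of Theorem 4.5

We construct step paths whose jumps are split into smaller and smaller pieces while their Schur functions converge. The first lemma allows us to pass to the limit.

**Lemma 5.5.** *Let $\xi_n$ and $\xi$ be stationary measures with $\mathcal K(\xi_n)\le A<\infty$, such that a.s. $m_n\to m$ locally uniformly. Then $\mathcal K(\xi)\le A$, and $dQ(\{\lambda\})\le\liminf_n dQ_n(I)$ for every open interval $I\subset(0,\infty)$ containing $\lambda$.*

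**Proof.** We have $\mathbb E\,G(S_n(iy))\le A$ by convexity, so $\mathcal K(\xi)\le A$ by Fatou's lemma and (5.10). By Lemma 5.1, $\mathbb E\,\mathcal E^n_y[0,\infty)\le A$ for every $y$. By (5.1) and (C1), for any random $\ell$,
$$\mathcal E^n_y[0,\ell]=\mathcal E_y[0,\ell]+y\big(\tau(\ell)-\tau_n(\ell)\big)+o(1)\qquad(n\to\infty).$$
Since $y$ is arbitrary, Markov's inequality shows that $(\tau(\ell)-\tau_n(\ell))_+\to0$ in probability. Also $\limsup\tau_n(\ell)\le\tau(\ell)$, because $\sqrt{\det}$ is concave. Hence $\tau_n(\ell)\to\tau(\ell)$ and $\mathcal E^n_y[0,\ell]\to\mathcal E_y[0,\ell]$ in probability.

Choose $s'<s<\lambda<t<t'<t'+\delta$ in $I$, a.s. regular for all the measures. By Fatou's lemma,
$$\mathbb E\,\mathcal E_y(s,t)\le\liminf_n\mathbb E\,\mathcal E^n_y(s',t').$$
Apply (5.3) to $\xi_n$ between $s'$ and $u$, and average over $u\in(t',t'+\delta)$. We have $|S_2|^2\le G(S_2)$, and $2yG(S_2)\,du\le d\mathcal E_y^n$. Therefore
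$$\mathbb E\,\mathcal E^n_y(s',t')\le dQ_n(I)+\frac A{2y\delta}+2\sqrt{\frac A{2y\delta}} .$$
Let $y\to\infty$, and use (5.9) and Fatou's lemma. $\square$

Consider a torus whose characters are totally ordered. A *chain* is a finite list of terms $c_j\chi_j$ with $c_j\in\mathbb D$ and $\chi_1<\chi_2<\cdots$. Its *product* is $\Theta(c_1\chi_1)\Theta(c_2\chi_2)\cdots$, and its *mass* is $\sum G(c_j)$. When variables are listed, the order is lexicographic. Multiplying all terms by one character conjugates the product by a diagonal unitary matrix. Two matrix functions $A,B$ are *$\delta$-close* if $\int\min(1,\|A-B\|)<\delta$.

For $f$ on $\mathbb T$, let $\tilde f$ be the conjugate function. For $f(v,\varphi)$ on $\mathbb T^2$, let $\tilde f$ be the conjugate of $f$ in $v$, plus the conjugate in $\varphi$ of the $v$-average of $f$.

**Lemma 5.6.** *Let $r$ be measurable on $\mathbb T$ or $\mathbb T^2$, with $\sup|r|<1$. Then $B[r]:=\Theta(r)\Delta\big(-\widetilde{G(r)}\big)$ is a limit in measure of products of chains whose masses tend to $\int G(r)$.*

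**Proof.** Conjugation is bounded on $L^2$. On $\mathbb T$ we may therefore assume that $r$ is a trigonometric polynomial, and after multiplication by a character, that it is analytic. Its Schur parameters $c_0,c_1,\dots$ are summable by Baxter's theorem [Si]. So its Schur approximants $r_n$ converge to it uniformly. The product of the chain $(c_je^{ijv})_{j\le n}$ sends $0$ to $r_n$, and its lower right entry is outer and positive at the origin. This product is thus $B[r_n]$, and its mass is $\int G(r_n)$.

On $\mathbb T^2$ we may assume that $r$ is a step function of $\varphi$. For each step take a chain $(c_j(\varphi)e^{ijv})_j$ as above. Let $s_j$ be the conjugate of $\sum_{l<j}G(c_l)$, and let $s$ be the conjugate of the full sum. Then
$$\prod_j\Delta(jv)\,B[c_je^{is_j}]\,\Delta(-jv)=\Big(\prod_j\Theta(c_je^{ijv})\Big)\Delta(-s).$$
The right side approximates $B[r]$. It remains to approximate each $B[c_je^{is_j}]$ by a chain in $\varphi$. $\square$

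Let $I_1,\dots,I_N$ be the consecutive arcs of length $2\pi/N$ starting at $0$, and let $J_N=j$ on $I_j$. The key lemma produces a chain in which every term depends on $\varphi$, although the product hardly does.

**Lemma 5.7.** *Let $c\in\mathbb D$, let $l\ge1$ be an integer, and let $\delta>0$. For all large $N$ there is a chain in the variables $(u,v,\varphi)$ such that:*

1. *its product is $\delta$-close to $\Theta(ce^{2ilJ_N(v)u})$;*
2. *every term has a positive frequency in $\varphi$;*
3. *its mass is at most $G(c)+\delta$, and the terms with any given frequency in $u$ have total mass at most $\delta$.*

**Proof.** The conjugate of the indicator of $I_1\cup\dots\cup I_{j-1}$ is
$$f_j(v)=\frac1\pi\log\left|\frac{\sin(v/2)}{\sin\big(v/2-\pi(j-1)/N\big)}\right|.$$
For $0\le\varphi<2\pi$, put $\epsilon(\varphi)=\pi\varphi/\log N$ and
$$r_j(v)=c\,e^{iG(c)f_j(v)}1_{I_j}(v),\qquad r_j'(v,\varphi)=\sqrt{1-e^{-\epsilon(\varphi)}}\;1_{I_j}(v).$$
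Approximate $B[r_j]$ by a chain in $v$, and multiply its terms by $e^{i(2lju+\varphi)}$. Approximate $B[r_j']$ by a chain in $(v,\varphi)$, and multiply its terms by $e^{i((2lj+1)u+n\varphi)}$, with $n$ so large that property 2 holds. Concatenate these $2N$ blocks in the order of their frequencies in $u$. Their masses are as close as we like to $G(c)/N$ and $\pi^2/(N\log N)$ respectively. This gives property 3.

For $v\in I_j$, the matrices $B[r_k]$ and $B[r'_k]$ with $k\ne j$ are diagonal. Move all diagonal factors to the right. As the approximations improve, the product becomes arbitrarily close, whatever $n$ is, to the function that equals
$$\Theta\Big(ce^{2ilju}\exp i\big[\varphi-\epsilon(\varphi)f_j(v)-\tfrac{j-1}N\tilde\epsilon(\varphi)\big]\Big)\,\Theta(r'')\,\Delta(-\tilde\epsilon(\varphi))$$
for $v\in I_j$, where $|r''|^2\le\epsilon(\varphi)$.

As $N\to\infty$, we have $\epsilon\to0$ uniformly and $\tilde\epsilon\to0$ in $L^2$. Moreover, $f_{J_N(v)}(v)-\pi^{-1}\log N$ is bounded in measure. So the square bracket tends to $0$ in measure, which gives property 1. $\square$

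**The iteration.** We construct chains on $\mathbb T^d\times\mathbb T$ with products $\Pi_n(\theta,\varphi)$. Their terms have the form $ce^{ik\cdot\theta+il\varphi}$ with $l\ge1$, and are ordered lexicographically by $(k\cdot\omega,l)$. We call $k\cdot\omega$ the *position* of a term. The initial chain has one term, with $c=\frac12$, $l=1$ and position $\lambda_0>0$. Let $\delta_n=2^{-n}\delta$, with $\delta$ small.

Given the $n$-th chain, replace each term by the chain of Lemma 5.7 for $(c,l)$, multiplied by $e^{ik\cdot\theta+il\psi}$. Here $\psi$ is a new variable, and the same $N$ is used for all terms. The result is a chain in $(\theta,\psi,u,v,\varphi)$ whose product is as close as we like to
$$\Gamma_{n+1}=\Pi_n\big(\theta,\ \psi+2J_N(v)u\big).$$

Now substitute $\psi=k_1\cdot\theta$, $u=k_2\cdot\theta$ and $v=k_3\cdot\theta$, where
$$1\gg k_1\cdot\omega\gg k_2\cdot\omega\gg k_3\cdot\omega>0 .$$
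This is possible because the frequencies are dense when $d\ge2$. The order of the terms is preserved, and we obtain the $(n+1)$-st chain. The function $\Gamma_{n+1}$ becomes a function of $\theta$ alone.

As the scales separate, each fixed nontrivial character of $(\theta,\psi,u,v)$ eventually has a nonzero frequency. So these variables become equidistributed on $\mathbb T^{d+3}$. All our functions are continuous almost everywhere, so closeness survives the substitution. Before the substitution, $\psi+2J_N(v)u$ is uniform and independent of $\theta$. By induction we can therefore arrange the following.

* (a) For $n\ge1$, both $\Pi_n$ and $\Gamma_{n+1}$ are $\delta_n$-close to $\Gamma_n$.
* (b) In passing to stage $n$, the mass of any set of terms grows by at most $\delta_n$. At stage $n\geq1$, each position carries mass at most $\delta_n$.
* (c) In passing from stage $n$ to stage $n+1$, positions move by less than $2^{-n-3}g_n$. Here $g_n$ is the least gap, at any stage up to $n$, in the set formed by $0$ and the positions.

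Finally, in the $n$-th chain replace $\varphi$ by $k_4\cdot\theta$, with $k_4\cdot\omega>0$ very small. We get a chain on $\mathbb T^d$ with distinct positions, whose product is still $\delta_n$-close to $\Gamma_n$. We may assume that this displacement also obeys the bound in (c). By (3.1), the chain defines a stationary measure $\xi_n$, whose Schur function $S_n$ is the image of $0$ under the product. The measure $dQ_n$ puts the mass of each term at its position.

**The limit.** By (a), $S_n$ converges in $L^2(\mathbb T^d)$ to a function $S$. Since $|\Gamma_1\star0|=\frac12$, we have $S\ne0$ if $\delta$ is small. Along a subsequence, the Poisson extensions along almost every orbit converge locally uniformly. They are bounded by $e^{-\lambda_0y/2}$ at height $y$. So $S$ is the Schur function of a stationary measure $\xi$, which is not the Lebesgue measure.

By (b), the entropies $\mathcal K(\xi_n)$ are bounded. By (b) and (c), for $n'\ge n\geq 1$, every open interval of length $g_n/2$ has $dQ_{n'}$-mass at most $\sum_{j\ge n}\delta_j$. Lemma 5.5 shows that $\mathcal K(\xi)<\infty$ and that $Q$ is continuous.

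It remains to remove a possible singular part. Replacing $S$ by $e^{i\beta}S$ rotates the path about $i$ and leaves $Q$ unchanged. The corresponding density is
$$w_\beta=\frac{1-|S|^2}{|1-e^{i\beta}S|^2},$$
and $\int w_\beta\,d\theta\le1$. Since $|S|<1$ a.e., the average of $w_\beta$ over $\beta$ equals $1$. Hence $\int w_\beta\,d\theta=1$ for almost every $\beta$, and for such $\beta$ the measure is absolutely continuous.

This density $w_\beta$ is nonconstant and has an integrable logarithm. By Theorem 4.4 its function $e(t)$ is continuous. By (3.2), all its Verblunsky coefficients vanish. $\square$
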